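\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Cayl}{\mathrm{Cayl}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}

\title{Rotation groups, mediangle graphs, and periagroups:\\ a short proof by reduction to rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Genevois proved that rotation groups are the same as periagroups and that their Cayley graphs are mediangle. We give a short proof of this theorem from the definitions. It rests on a direct description of the subgroups generated by two rotative-stabilisers at a common vertex. No result about Coxeter groups, graph products or mediangle graphs is used.
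\end{abstract}

\tableofcontents

\section{Introduction}

\noindent
A Coxeter group can be recognised either from its presentation or from an action on a graph in which every edge is flipped by a reflection whose wall separates \cite[Chapter~3]{Davis}. In \cite{Gen}, Genevois replaced edges with cliques and reflections with arbitrary groups, so as to include graph products as well. He determined the presentations that arise and described the geometry of the graphs. The purpose of this article is to give a simpler proof of his theorem.

\begin{thm}[{\cite[Theorem~1.1]{Gen}}]\label{thm:Main}
Let $G$ be a non-trivial group.
\begin{itemize}
\item[(i)] Let $(G\curvearrowright X,\cR)$ be a rotation system, $o$ a vertex of $X$, and $\cR_o$ the set of rotative-stabilisers of the cliques through $o$. Then $X$ is mediangle, $X$ is isomorphic to $\Cayl(G,\cR_o)$, and $G$ is a periagroup with basis $\cR_o$.
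\item[(ii)] Suppose that $G$ is a periagroup with basis $\cB$. Then the conjugates of the members of $\cB$ make the action $G\curvearrowright\Cayl(G,\cB)$ a rotation system, and $\Cayl(G,\cB)$ is mediangle.
\end{itemize}
\end{thm}

\noindent
Nothing is assumed to be finite. The trivial group, which corresponds to the one-vertex graph, is a matter of convention and is left aside. We now recall the three notions involved, all of which come from \cite{Gen}.

\paragraph{Rotation groups.} By a \emph{clique} we always mean a maximal complete subgraph.

\begin{definition}
Let a group $G$ act on a connected graph $X$, and let $\cR$ be a set of subgroups of $G$. We call $(G\curvearrowright X,\cR)$ a \emph{rotation system} if:
\begin{itemize}
\item[(R1)] $\cR$ generates $G$ and is invariant under conjugation;
\item[(R2)] for each clique $C$, exactly one member $R_C$ of $\cR$, called the \emph{rotative-stabiliser} of $C$, acts freely and transitively on the vertices of $C$;
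\item[(R3)] each member of $\cR$ is of the form $R_C$;
\item[(R4)] each path between two distinct vertices of a clique $C$ has an edge in some clique $C'$ with $R_{C'}=R_C$.
\end{itemize}
\end{definition}

\paragraph{Periagroups.} Write $\langle a,b\rangle^m$ for the alternating word $aba\cdots$ of length $m$.

\begin{definition}
Let $\Gamma$ be a graph whose vertices carry groups $\mathcal G=(G_u)$ and whose edges carry integers $\lambda(u,v)\geq 2$, where $\lambda(u,v)>2$ is allowed only if $|G_u|=|G_v|=2$. The \emph{periagroup} $\Pi(\Gamma,\lambda,\mathcal G)$ is the quotient of the free product of the $G_u$ by the relations
$$\langle a,b\rangle^{\lambda(u,v)}=\langle b,a\rangle^{\lambda(u,v)}\qquad \big(\{u,v\}\in E(\Gamma),\ a\in G_u\setminus\{1\},\ b\in G_v\setminus\{1\}\big).$$
Given a set $\cB$ of non-trivial subgroups of a group $G$, let $\Gamma_\cB$ be the graph on $\cB$ in which distinct $A,B$ are adjacent when $\langle A,B\rangle\neq A\ast B$. We call $G$ a \emph{periagroup with basis $\cB$} if, for some $\lambda$, the inclusions induce an isomorphism $\Pi(\Gamma_\cB,\lambda,\cB)\to G$.
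\end{definition}

\paragraph{Mediangle graphs.} Write $I(x,y)$ for the set of vertices lying on geodesics from $x$ to~$y$.

\begin{definition}
A connected graph is \emph{mediangle} if:
\begin{itemize}
\item[(M1)] whenever $x,y$ are adjacent and $d(v,x)=d(v,y)$, some common neighbour of $x$ and $y$ lies in $I(v,x)\cap I(v,y)$;
\item[(M2)] no induced subgraph is isomorphic to $K_4$ minus an edge;
\item[(M3)] whenever $x,y$ are distinct neighbours of $z$ and $d(v,x)=d(v,y)=d(v,z)-1$, the edges $[z,x],[z,y]$ lie on a convex even cycle whose vertex opposite to $z$ is in $I(v,x)\cap I(v,y)$;
\item[(M4)] two distinct convex even cycles have at most one edge in common.
\end{itemize}
\end{definition}

\paragraph{Discussion about the proof.} We know of no proof of Theorem~\ref{thm:Main} other than the original one; later articles such as \cite{GenVirt,Howarth} quote it. In \cite{Gen}, dihedral cycles are constructed by rotating geodesics repeatedly (Lemma~4.11 there). Their convexity (Claim~4.13) and the presentation of $G$ (Proposition~4.14) come from a calculus of elementary moves on paths and a local criterion for convexity (Section~3.1). The absence of long relations between groups of order $>2$ comes from a result on triangles in general mediangle graphs (Proposition~3.7). For the converse, the periagroup is first written as a semidirect product of a graph product and a Coxeter group (Section~5.1). This serves to identify the cliques and to control the intersections of conjugates of vertex-groups, after which a permutation representation is built (Section~5.2).

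\medskip\noindent
Two observations shorten this route. The first is Proposition~\ref{prop:RankTwo}: two members of $\cR_o$ generate a free product, a direct product or a finite dihedral group. It is proved by looking at one shortest path that crosses a wall twice. Since the cosets of these subgroups are gated, the cycles in (M3), their convexity, their uniqueness and the presentation of $G$ can all be read off from three explicit graphs. The second observation is that the invariant needed for (ii) can be defined by testing whether two subgroups are equal, rather than whether an element belongs to a subgroup. It is then well defined for formal reasons. The semidirect product is no longer needed, and the description of the cliques becomes a consequence of the invariant.

\paragraph{Earlier work.} The other ingredients are adapted from known arguments, and we prove them in full. Lemmas~\ref{lem:Clique} and~\ref{lem:Walls} and the first assertion of Proposition~\ref{prop:Gated} correspond to \cite[Lemma~4.4, Corollary~4.9, Proposition~4.2]{Gen}. A deletion condition for groups generated by ``multiple reflections'' was obtained earlier by Radcliffe \cite{Rad}. Deducing the gate property from a deletion condition is classical for Coxeter groups \cite[Section~4.3]{Davis}. See \cite{DS} for gates in general, \cite[Proposition~2.8]{PS} for periagroups of cyclic groups, and \cite[Corollary~6.6]{Gen}, where the property is derived from Theorem~\ref{thm:Main}. Restrictions on two-generator relations, for cyclic groups and under a hypothesis on the word problem, appear in \cite[Section~4]{PS}. The induction in Section~\ref{section:Presentation} is a variant of that of Matsumoto and Tits \cite{Mat,Tits}. The invariant of Section~\ref{section:Periagroups} is a non-abelian form of Dyer's cocycle (\cite{Dyer}, see also \cite[Theorem~3.1]{PS}), which goes back to the counting of reflections in \cite[IV.1.4]{Bou}. It is also a modification of the second coordinate of the representation in \cite[Section~5.2]{Gen}.

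\paragraph{Organisation of the article.} Section~\ref{section:Basic} sets up notation. Part (i) of the theorem is proved in Section~\ref{section:Rotation} and part (ii) in Section~\ref{section:Periagroups}. Section~\ref{section:Conclusion} contains a remark on bases.

\section{Basic definitions about graphs and words}\label{section:Basic}

\noindent
Graphs are simplicial, and paths may repeat vertices and edges. The reverse of a path or oriented edge $\gamma$ is $\bar\gamma$. A subgraph $Y$ of a connected graph $X$ is \emph{convex} if it contains every geodesic of $X$ with endpoints in $Y$. A connected subgraph $Y$, with path metric $d_Y$, is \emph{gated} if every vertex $x\in X$ has a \emph{gate} in $Y$, that is, a vertex $p\in Y$ such that
$$d(x,y)=d(x,p)+d_Y(p,y)\quad\text{for all }y\in Y.$$
A vertex of $Y$ is then its own gate, so $d_Y=d$ on $Y$, and $Y$ is an induced subgraph. Moreover $Y$ is convex: if $x\in I(y,z)$ with $y,z\in Y$, then $d(y,z)=2d(x,p)+d(y,p)+d(p,z)$, which forces $x=p$.

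\medskip\noindent
Let $\cB$ be a set of subgroups generating a group $G$. A \emph{letter} is an element $s$ of a specified member of $\cB$, called its \emph{type}, and a \emph{word over $\cB$} is a finite sequence of letters. The graph $\Cayl(G,\cB)$ has vertex-set $G$, and $g$ is adjacent to $gs$ for every non-trivial letter $s$.

\section{Rotation groups}\label{section:Rotation}

\noindent
Throughout this section, $(G\curvearrowright X,\cR)$ is a rotation system with $G\neq 1$, and $o$ is a vertex. By (R1) and (R2), every clique $C$ satisfies
$$R_{gC}=gR_Cg^{-1}\ \text{ for } g\in G,\qquad C=R_C\cdot x\ \text{ for } x\in C.$$
Some member of $\cR$ is non-trivial, so $X$ has an edge. As $X$ is connected, every clique contains an edge, and all members of $\cR$ are non-trivial.

\subsection{Walls and residues}

\noindent
For $\cS\subset\cR_o$, we call the $G$-translates of the subgraph $\Cayl(\langle\cS\rangle,\cS)$ of $\Cayl(G,\cR_o)$ \emph{residues of rank $|\cS|$}. The aim of this subsection is the following statement.

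\begin{prop}\label{prop:Gated}
The set $\cR_o$ generates $G$, and $g\mapsto g\cdot o$ is an isomorphism $\Cayl(G,\cR_o)\to X$. All residues are gated.
\end{prop}

\noindent
We first draw two consequences of (R4).

\begin{lemma}\label{lem:Clique}
A clique containing an edge $[x,y]$ contains every common neighbour of $x$ and $y$. In particular, each edge lies in exactly one clique.
\end{lemma}

\begin{proof}
Let $C$ be the clique and $z$ a common neighbour. By (R4), one of the edges $[x,z]$, $[z,y]$ lies in an orbit of $R_C$. This orbit contains $x$ or $y$, so it is $C$.
\end{proof}

\noindent
The \emph{wall} $R(e)$ of an edge $e$ is the rotative-stabiliser of its clique. A path \emph{crosses} $R\in\cR$ each time it traverses an edge with wall $R$.

\begin{lemma}\label{lem:Walls}
A closed path cannot cross a wall exactly once. A path that crosses each wall at most once is a geodesic.
\end{lemma}

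\begin{proof}
Removing an edge $e$ from a closed path leaves a path between the endpoints of $e$, which crosses $R(e)$ by (R4). Hence, if $\gamma$ crosses each wall at most once, any path with the same endpoints crosses all the walls crossed by $\gamma$, and so is at least as long.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Gated}]
The neighbours of $g\cdot o$ are the vertices $gs\cdot o$, where $s$ is a non-trivial letter over $\cR_o$. So $\langle\cR_o\rangle$ is transitive on the vertices, and every clique is a $\langle\cR_o\rangle$-translate of a clique through $o$. By (R3) and (R1), $\langle\cR_o\rangle=G$.

\medskip\noindent
A word $s_1\cdots s_n$ with non-trivial letters, of types $A_1,\dots,A_n$, defines a path with vertices $g_i\cdot o$, where $g_i=s_1\cdots s_i$. Its $i$th edge has wall $g_{i-1}A_ig_{i-1}^{-1}=g_iA_ig_i^{-1}$. If the $i$th and $j$th walls agree, with $i<j$, then $w=s_{i+1}\cdots s_{j-1}$ satisfies $w^{-1}A_iw=A_j$, and therefore
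\begin{equation}\label{eq:Deletion}
s_i\,w\,s_j=w\,s_j',\qquad\text{where } s_j'=(w^{-1}s_iw)s_j\in A_j.
\end{equation}
Thus the $i$th letter can be deleted if the $j$th is replaced with a suitable letter of the same type.

\medskip\noindent
Fix $\cS\subset\cR_o$, $g\in G$ and $h\in\langle\cS\rangle$. Let $u$ be a shortest word over $\cR_o$ representing an element of $g\langle\cS\rangle$, chosen independently of $h$, and call this element $p$. Let $v$ be a shortest word over $\cS$ representing $h$. Suppose that the path of $uv$ crosses a wall twice, at positions $i<j$, and apply \eqref{eq:Deletion}. If both positions are in $v$, we get a shorter word over $\cS$ for $h$. Otherwise we get $ph=u'v'$, with $u'$ shorter than $u$ and $v'$ a word over $\cS$; so $u'$ represents an element of $g\langle\cS\rangle$. Both cases contradict minimality. By Lemma~\ref{lem:Walls},
\begin{equation}\label{eq:Gate}
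d(o,ph\cdot o)=|u|+|v|.
\end{equation}
For $\cS=\emptyset$, this says that $d(o,g\cdot o)$ is the word length of $g$. So the surjection $g\mapsto g\cdot o$ preserves distances, and is an isomorphism. For general $\cS$, \eqref{eq:Gate} says that $p$ is a gate of the vertex $1$ in the residue on $g\langle\cS\rangle$. By translation, every vertex has a gate in every residue.
\end{proof}

\noindent
From now on we identify $X$ with $\Cayl(G,\cR_o)$ and $o$ with $1$. The cliques are the cosets $gA$ with $A\in\cR_o$, that is, the residues of rank one. By Lemma~\ref{lem:Clique}, distinct members of $\cR_o$ intersect trivially. Each edge $[g,gs]$ therefore has a well-defined \emph{type}, the group $A\in\cR_o$ containing $s$, and its wall is $gAg^{-1}$. Types are preserved by $G$ and are constant on cliques.

\subsection{Residues of rank two}

\noindent
The next proposition is the heart of the proof.

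\begin{prop}\label{prop:RankTwo}
For distinct $A,B\in\cR_o$, exactly one of the following holds:
\begin{itemize}
\item[(a)] $\langle A,B\rangle=A\ast B$;
\item[(b)] $\langle A,B\rangle=A\times B$;
\item[(c)] $|A|=|B|=2$, and $\langle A,B\rangle$ is dihedral of order $2m$ with $3\leq m<\infty$.
\end{itemize}
\end{prop}

\begin{proof}
The cases clearly exclude one another. Assume that (a) fails. Call a path \emph{alternating} if the types of its edges are alternately $A$ and $B$, starting with either. There is a closed alternating path of positive length, and it crosses some wall twice by Lemma~\ref{lem:Walls}. So there are alternating paths of length at least two whose first and last edges have the same wall. Call the shortest ones \emph{critical}, and let $k+2$ be their length. We have $k\geq1$, since $gAg^{-1}\neq gBg^{-1}$ for every vertex $g$.

\begin{claim}\label{claim:Critical}
Suppose that some critical path starts with an edge of type $A$. Then:
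\begin{itemize}
\item[(1)] some critical path starts with an edge of type $B$;
\item[(2)] if $|A|\geq3$, then $k=1$;
\item[(3)] if $k=1$, then $A$ normalises $B$.
\end{itemize}
\end{claim}

\noindent
Write this path as $e_0e_1\cdots e_{k+1}$, and translate it so that $\gamma=e_1\cdots e_k$ starts at $1$. Then $R(e_0)=R(e_{k+1})=A$ and $R(e_1)=B$. If $y$ is the last vertex of $\gamma$, the clique of $e_{k+1}$ is the orbit $Ay$. For $a\in A\setminus\{1\}$, consider the closed path
$$1\xrightarrow{\ \gamma\ }y\longrightarrow ay\xrightarrow{\ a\bar\gamma\ }a\longrightarrow 1.$$
It crosses $B$ along $e_1$, so it crosses $B$ again. The edges $[y,ay]$ and $[a,1]$ have wall $A$, and none of $e_2,\dots,e_k$ has wall $B$, by the minimality of $k$. Hence $R(ae_i)=B$ for some $1\leq i\leq k$. The path
$$\bar e_1,\ [1,a],\ ae_1,\ \dots,\ ae_i$$
is alternating, has length $i+2$, and its first and last edges have wall $B$. So $i=k$ and this path is critical. This proves (1), and shows that
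\begin{equation}\label{eq:Opposite}
R(ae_k)=B\quad\text{for \emph{every} } a\in A\setminus\{1\}.
\end{equation}
If $a,a'\in A\setminus\{1\}$ are distinct, consider the path $ae_k,\ [ay,a'y],\ a'\bar e_k$. It is alternating, because its middle edge has the type of $e_{k+1}$. By \eqref{eq:Opposite}, its first and last edges have the same wall. So $k=1$, which proves (2). Finally, if $k=1$ then \eqref{eq:Opposite} reads $aBa^{-1}=B$. This proves (3), and the claim.

\medskip\noindent
The claim also holds with $A$ and $B$ exchanged, and by (1) its hypothesis is satisfied in both versions. If $A$ or $B$ has order at least three, then $k=1$, so $A$ and $B$ normalise each other. Then $[A,B]\subset A\cap B=\{1\}$, which is (b). Otherwise $\langle A,B\rangle$ is generated by two distinct involutions and is not their free product. It is then finite dihedral, which is (b) or (c).
\end{proof}

\subsection{Mediangle geometry}

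\begin{prop}\label{prop:Mediangle}
The graph $X$ is mediangle.
\end{prop}

\begin{proof}
Condition (M2) follows from Lemma~\ref{lem:Clique}. Cliques are gated, so each clique has one vertex nearest to a given vertex $v$, and all its other vertices are one step further from $v$. In (M1), the gate of $v$ in the clique of $[x,y]$ is therefore the required common neighbour.

\medskip\noindent
Let $v,x,y,z$ be as in (M3). Translate so that $z=1$; then $x=a\in A$ and $y=b\in B$ for some $A,B\in\cR_o$. We have $A\neq B$ by what was just said about cliques. Let $Y$ be the residue on $\langle A,B\rangle$ and $p$ the gate of $v$ in $Y$. Then $p\in I(v,x)\cap I(v,y)\cap I(v,z)$, and
$$d_Y(p,a)=d_Y(p,b)=d_Y(p,1)-1.$$
So $p$ has a shortest word over $\{A,B\}$ starting with $a$ and another starting with $b$. We go through the cases of Proposition~\ref{prop:RankTwo}.
\begin{itemize}
\item Case (a) is impossible, since reduced words in a free product are unique.
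\item In case (b), $Y$ is the Cartesian product of the complete graphs on $A$ and $B$, and $p=ab$. Let $D$ be the square $(1,a,ab,b)$.
\item In case (c), $Y$ is a cycle of length $2m$, and $p$ is opposite to $1$. Let $D=Y$.
\end{itemize}
The cycle $D$ is convex in $Y$, hence in $X$. It contains $[z,x]$ and $[z,y]$, and its vertex opposite to $z$ is $p$. This proves (M3). Note that $D$ depends only on $x,y,z$, and not on $v$.

\medskip\noindent
For (M4), let $C,C'$ be convex even cycles with two common edges. Their intersection is convex, hence connected, so they share two consecutive edges $[z,x],[z,y]$. Apply the previous paragraph with $v$ the vertex of $C$ opposite to $z$. Both halves of $D$ from $z$ to $p$ extend to geodesics from $z$ to $v$, and these lie in $C$. Thus $D\subset C$, and so $D=C$. In the same way $D=C'$.
\end{proof}

\subsection{Algebraic structure}\label{section:Presentation}

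\begin{prop}\label{prop:Presentation}
The group $G$ is a periagroup with basis $\cR_o$.
\end{prop}

\begin{proof}
The edges of $\Gamma_{\cR_o}$ are the pairs in cases (b) and (c) of Proposition~\ref{prop:RankTwo}. Label them by $2$ and by $m$ respectively, and let $\Pi$ be the resulting periagroup. The inclusions induce a surjection $\varphi:\Pi\to G$. For each pair $A,B$, the relations of $\Pi$ include a presentation of the subgroup $\langle A,B\rangle$ of $G$. Hence \emph{the word read along a closed path in a residue of rank at most two is trivial in $\Pi$}.

\medskip\noindent
Write $|g|=d(1,g)$, and write $\hat s$ for the element of $\Pi$ given by a letter $s$. For each $g\neq1$, choose a neighbour $g^-$ with $|g^-|=|g|-1$. Define $\sigma:G\to\Pi$ recursively by $\sigma(1)=1$ and $\sigma(g)=\sigma(g^-)\hat s$, where $g=g^-s$. Call an edge $[g,gs]$ \emph{good} if $\sigma(gs)=\sigma(g)\hat s$. This does not depend on the orientation, and the edges $[g^-,g]$ are good. It suffices to prove that all edges are good, for then $\sigma\circ\varphi=\mathrm{id}$.

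\medskip\noindent
Consider an edge $[h,g]$ with $|h|\leq|g|$, so that $g\neq 1$, and argue by induction on $|h|+|g|$. The edges $[h,g]$ and $[g,g^-]$ lie in a residue $Y$ of rank at most two. Let $p$ be the gate of $1$ in $Y$, and complete the path $h,g,g^-$ to a closed path in $Y$ using geodesics from $p$ to $h$ and from $p$ to $g^-$. By the gate property, $|\cdot|$ increases strictly along these two geodesics. Their edges $[x,y]$ therefore satisfy
$$|x|+|y|<2\max(|h|,|g^-|)=2|h|\leq|h|+|g|,$$
and are good by induction. The edge $[g,g^-]$ is good too. Since the word of the closed path is trivial in $\Pi$, the remaining edge $[h,g]$ is good.
\end{proof}

\section{Periagroups}\label{section:Periagroups}

\noindent
In this section, $G\neq1$ is a periagroup with basis $\cB$, and $\cR$ is the set of conjugates of members of $\cB$.

\begin{prop}\label{prop:Converse}
$(G\curvearrowright\Cayl(G,\cB),\cR)$ is a rotation system.
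\end{prop}

\noindent
Let $w=s_1\cdots s_n$ be a word over $\cB$, with letters of types $B_1,\dots,B_n$. Put
$$g_i=s_1\cdots s_i,\qquad t_i=g_{i-1}s_ig_{i-1}^{-1},\qquad R_i=g_{i-1}B_ig_{i-1}^{-1},$$
so that $t_i\in R_i$ and $g_n=t_n\cdots t_1$. For $R\in\cR$, let $\pi_R(w)\in R$ be obtained from the product $t_n\cdots t_1$ by keeping only the factors $t_i$ for which $R_i=R$.

\begin{lemma}\label{lem:Invariant}
The element $\pi_R(w)$ depends only on $R$ and on the element of $G$ represented by $w$.
\end{lemma}

\begin{proof}
Two words representing the same element are related by the following moves and their inverses: deleting a trivial letter, merging two consecutive letters of the same type, and applying a defining relation $\langle a,b\rangle^m=\langle b,a\rangle^m$. A move does not affect the pairs $(t_i,R_i)$ outside the modified subword. Inside it, the preceding letters only conjugate all the pairs by one element. After conjugating $R$, we may thus assume that the subword is the whole word.
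\begin{itemize}
\item A trivial letter has $t_1=1$.
\item If $s,s'$ have type $B$, the word $ss'$ has pairs $(s,B)$ and $(ss's^{-1},B)$. The two factors are kept or dropped together, and their product $ss's^{-1}\cdot s$ is the merged letter.
\item Let $a,b$ have types $A,B$ with $\lambda(A,B)=2$, so that $A$ and $B$ commute elementwise. The words $ab$ and $ba$ both have pairs $(a,A)$ and $(b,B)$, and the order of the factors is irrelevant.
\item Let $a,b$ have types $A,B$ with $\lambda(A,B)=m>2$, so that $|A|=|B|=2$ and $(ab)^m=1$. The word $\langle a,b\rangle^m$ has $t_i=(ab)^{i-1}a$, and the word $\langle b,a\rangle^m$ has $t_i=(ba)^{i-1}b=(ab)^{m-i}a$. These are the same list in opposite orders. In both words $R_i=\langle t_i\rangle$, so both keep the same number of factors, all equal to the same involution.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Converse}]
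Let $A\in\cB$ and $a\in A\setminus\{1\}$. Given a path from $1$ to $a$, choose a letter for each of its edges to get a word $w$. Comparing $w$ with the single letter $a$ of type $A$, Lemma~\ref{lem:Invariant} gives $\pi_A(w)=a\neq1$. So $R_i=A$ for some $i$. In other words:
\begin{itemize}
\item[$(\ast)$] every path from $1$ to $a$ has an edge in a coset $gB$, with $B\in\cB$ and $gBg^{-1}=A$.
\end{itemize}
Such a coset equals $Ag$. Applied to a path $1,z,a$, property $(\ast)$ shows that $z$ lies in the same right coset of $A$ as $1$ or as $a$; that is, $z\in A$. Hence the complete subgraph $A$ is the only clique containing $[1,a]$. Every clique contains an edge, so by translation the cliques are exactly the cosets $gA$, with $g\in G$ and $A\in\cB$.

\medskip\noindent
A subgroup $R$ acts freely and transitively on $gA$ if and only if $Rg=gA$, that is, $R=gAg^{-1}$. This gives (R2) and (R3). Axiom (R1) is clear, and (R4) is a translate of $(\ast)$.
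\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Part (i) consists of Propositions~\ref{prop:Gated}, \ref{prop:Mediangle} and~\ref{prop:Presentation}. Part (ii) follows from Propositions~\ref{prop:Converse} and~\ref{prop:Mediangle}.
\end{proof}

\section{Concluding remark}\label{section:Conclusion}

\paragraph{Arbitrary presentations.} Theorem~\ref{thm:Main}(ii) starts from a basis, that is, from a set of subgroups of $G$. One may prefer to start from a presentation $\Pi=\Pi(\Gamma,\lambda,\mathcal G)$ with non-trivial groups $G_u$. Section~\ref{section:Periagroups} never uses that the defining graph is $\Gamma_\cB$, so it applies as soon as the $G_u$ embed in $\Pi$ as distinct subgroups, which is always the case. Indeed, if $|G_u|>2$, then killing all the other vertex-groups defines a morphism $\Pi\to G_u$ that is the identity on $G_u$. Killing instead all the vertex-groups of order $>2$ maps the remaining generators to the standard generators of a Coxeter group. These are distinct involutions, since they act as distinct reflections in the geometric representation \cite[V.4.3]{Bou}. Thus $\Pi$ acts on its Cayley graph as a rotation system, and by Proposition~\ref{prop:Presentation} its vertex-groups form a basis.

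\end{document}
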